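# Tight bounds for balanced allocations with $k$ queries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Los and Sauerwald showed that two-choice allocation with $k$ binary queries per sampled bin can keep the gap at $O(k(\log n)^{1/k})$ for any number $m$ of balls. We improve this bound and prove matching lower bounds against all adaptive strategies. Under their guarantee, the optimal gap is $\Theta(k(\log n/\log\log n)^{1/k})$. If $m$ is known in advance, or a small constant failure probability is allowed, the optimum for $k\ge2$ drops to $\Theta(k(\log n)^{1/(k+1)})$. For one query these last two settings differ, with optima $\Theta(\sqrt{\log n}\,\log\log n)$ and $\Theta(\sqrt{\log n}\,(\log\log n)^{3/2})$. All results also hold for $(k+1)$-thinning.

## 1. Model and results

Balls are placed one at a time into $n$ initially empty bins. Let $x_v(t)$ be the load of bin $v$ after $t$ balls, and put
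$$y_v(t)=x_v(t)-t/n,\qquad \mathrm{Gap}(t)=\max_v y_v(t).$$
Bins are ranked by decreasing load, with ties broken by index. We consider two models.

* **$k$ queries.** Before each step the strategy chooses quantiles $q_1\ge\dots\ge q_k$ in $\{0,1/n,\dots,1\}$. Two independent uniform bins are each asked the $k$ questions "is your rank at most $q_in$?". The ball goes to the bin with fewer positive answers, with ties broken at random. Load-threshold queries are a special case of adaptively chosen quantiles.
* **$(k+1)$-thinning.** Independent uniform bins are offered one at a time. Each is accepted or irrevocably rejected, and the $(k+1)$-st offer must be accepted. Here *using quantiles* $q_1\ge\dots\ge q_k$ means rejecting the $i$-th offer exactly when its rank is at most $q_in$.

A general strategy may be randomized and may use the whole history. An *oblivious* strategy uses a sequence of quantiles fixed in advance.

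Throughout, $n$ is sufficiently large and
$$L=\ln n,\qquad 1\le k\le \tfrac1{32}\ln L .$$
Constants are absolute unless stated otherwise. At the top of this range of $k$, all our bounds are $\Theta(\ln\ln n)$, the order achieved by two choices with full information [1].

### Previous results

* Los and Sauerwald [5] gave time-independent quantiles for which, for every $m$, $\mathrm{Gap}(m)=O(kL^{1/k})$ with probability at least $1-n^{-3}$. They also stated this bound for $(k+1)$-thinning. For $k=1$ they proved that the gap reaches $\Omega(L/\ln L)$ at some time. Tight bounds for $k\ge2$ are posed as an open problem in [5] and [6]. I know of no later improvement for $k\geq2$.
* For $k=1$, Feldheim, Gurel-Gurevich and Li [2] achieved the matching bound $O(L/\ln L)$. For a prescribed large $m$, they showed that the optimum lies between $\Omega(\sqrt L)$ and $L^{1/2+o(1)}$. They also achieved $L^{1/2+o(1)}$ at most times.
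* For $m=\Theta(n)$ and fixed $d$, Feldheim and Li [3] showed that the optimum for $d$-thinning is $(d+o(1))(dL/\ln L)^{1/d}$.

### New results

Each theorem holds in both models. The first has exactly the guarantee of [5].

**Theorem 1.** There are time-independent quantiles such that, for every $m$,
$$\Pr\big[\mathrm{Gap}(m)\le Ck(L/\ln L)^{1/k}\big]\ge1-n^{-3}.$$
Conversely, for every strategy and every interval of at least $nL^2$ steps, with probability at least $1-e^{-n^{1/4}}$ the gap exceeds $ck(L/\ln L)^{1/k}$ somewhere in that interval.

The exponent improves if the strategy knows $m$.

**Theorem 2.** Let $A_1=\sqrt L\,\ln L$, and let $A_k=kL^{1/(k+1)}$ for $k\ge2$. For every $m$ there is an oblivious strategy, depending on $m$, with
$$\Pr[\mathrm{Gap}(m)\le CA_k]\ge1-n^{-3}.$$
Conversely, if $m\ge nL$, every strategy has $\mathrm{Gap}(m)\ge cA_k$ with probability at least $1-e^{-n^{1/4}}$.

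It also improves without knowledge of $m$, if a larger failure probability is allowed. Let $\mathrm{Opt}_k(\varepsilon)$ be the infimum of those $G$ for which a single strategy satisfies $\Pr[\mathrm{Gap}(m)>G]\le\varepsilon$ for every $m$.

**Theorem 3.** (a) For $k\ge2$ and $n^{-3}\le\varepsilon\le\frac12$,
$$\mathrm{Opt}_k(\varepsilon)=\Theta\Big(k\min\big\{(L/\varepsilon)^{1/(k+1)},\ (L/\ln L)^{1/k}\big\}\Big).$$
(b) For fixed $\gamma\in(0,1)$ and $L^{-1+\gamma}\le\varepsilon\le\frac12$,
$$\mathrm{Opt}_1(\varepsilon)=\Theta_\gamma\big(\sqrt{L/\varepsilon}\,(\ln L)^{3/2}\big).$$
The upper bounds are attained by periodic oblivious strategies started at a random point of the period.

For example, two queries give gap $O((\log n)^{1/3})$ at each time with probability $0.99$, compared with $O((\log n)^{1/2})$ in [5].

No novelty is claimed for the case $k=1$ of Theorem 1. Its order is known from [2, 5], and I recall a fixed-quantile version in [4].

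**Methods and credit.** The upper bound nests phases that use smaller and smaller quantiles. Small quantiles hold down the maximum but let the bulk of the loads spread. Rare phases with larger quantiles repair the bulk. The idea of alternating between scales comes from [2]. We also use the hyperbolic cosine potential of [7], and the layered exponential potentials and $\ell_1$ coupling of [5]. Lemma 9 adapts the stage-by-stage reduction of [3]. The proofs are self-contained apart from the inequalities of Azuma and McDiarmid.

## 2. Preliminaries

Step $t$ takes $x(t)$ to $x(t+1)$ by adding a ball to a bin $V_t$. Let $\mathcal F_t$ contain everything determined before the samples of step $t$ are drawn.

**Allocation probabilities.** Suppose quantiles are used, and set $q_0=1$ and $q_{k+1}=0$. A rank $r\in(q_{i+1}n,q_in]$ receives the ball with probability $p_r$, where $np_r=q_i+q_{i+1}$ in the query model and $np_r=\sum_{j=i}^kq_1\cdots q_j$ in the thinning model. If $q_1\le\frac12$, then in both models
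$$p_1\le\dots\le p_n,\qquad p_r\le 2q_i/n\quad\text{for } r\le q_in,\ 0\le i\le k. \tag{U}$$

Every strategy in either model has $\mathcal F_t$-measurable numbers $1=\rho_0(t)\ge\dots\ge\rho_{k+1}(t)=0$ such that, for every set $S$ of bins and $0\le i\le k$,
$$\Pr[V_t\in S\mid\mathcal F_t]\ge\rho_i(t)\,|S|/n-\rho_{i+1}(t). \tag{L}$$
For queries take $\rho_i=q_i$: all but $q_{i+1}n$ bins have probability at least $q_i/n$. For thinning let $\rho_i$ be the conditional probability that the first $i$ offers are rejected. Offer $i+1$ is made and lies in $S$ with probability $\rho_i|S|/n$, and it is made and rejected with probability $\rho_{i+1}$.

**Comparison with uniform allocation.** Let $B_j\sim\mathrm{Bin}(j,1/n)$. Given a function $f$ and a time $b$, put $f_j(x)=\mathbb E f(x+B_j)$ and
$$\Phi_t=\frac1n\sum_v f_{b-t}(x_v(t)),\qquad d_t(v)=f_{b-t-1}(x_v(t)+1)-f_{b-t-1}(x_v(t)).$$
Since $f_j(x)=(1-\frac1n)f_{j-1}(x)+\frac1nf_{j-1}(x+1)$, for $t<b$ we have
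$$\Phi_{t+1}-\Phi_t=\frac1n\Big(d_t(V_t)-\frac1n\sum_v d_t(v)\Big). \tag{1}$$

## 3. Upper bounds

Define
$$\nu_t(H)=\frac1n\,|\{v:y_v(t)\ge H\}|,\qquad u_t(H)=\frac1n\sum_v(y_v(t)-H)^+ .$$

Let $\lambda\ge8$ be such that $g=(L/\lambda)^{1/k}\ge16$. Put $\mu_i=\lambda g^{i-1}$, so that $\mu_k\le L/16$ and $\mu_{k+1}=L$. **Mode $\lambda$** uses the quantiles
$$q_i=\lceil ne^{-\mu_i}\rceil/n\qquad(1\le i\le k).$$
By (U), each rank at most $ne^{-\mu_i}$ then has probability at most $3e^{-\mu_i}/n$.

### 3.1 Three local lemmas

In this subsection the strategy is oblivious and satisfies (U). We condition on the loads at a time $t_0$, and all times lie in $[t_0,t_0+nL^{10}]$. Write $X\preceq z$ to mean $\Pr[X>z]\le e^{-n^{1/4}}$.

**Lemma 4 (concentration).** Let $X$ be $\nu_t(H)$ or $u_t(H)$, and let $z\ge n^{-1/4}$. If some event $\mathcal E$ has $\Pr[\mathcal E]\ge\frac12$ and $\mathbb E[X1_{\mathcal E}]\le z/8$, then $X\preceq z$.

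*Proof.* The ranks that receive the successive balls are independent and determine the sorted load vector. Incrementing the same coordinate of two vectors and then sorting both does not increase their $\ell_1$ distance. So changing one chosen rank changes the final sorted integer vector by at most $2$ in $\ell_1$, and changes $X$ by at most $2/n$. McDiarmid's inequality gives
$$\Pr[|X-\mathbb EX|>z/4]\le2\exp\big(-z^2n/(32L^{10})\big)\le e^{-n^{1/4}}.$$
Markov's inequality gives $\Pr[X\le z/2]\ge\frac14$. Hence $\mathbb EX\le3z/4$, and the claim follows. ∎

**Lemma 5 (spreading).** Let $8\le\lambda\le L/16$ and $P\ge\lambda$. If $u_a(H)\preceq e^{-4\lambda}$, then
$$\nu_b(H+6\sqrt{P\lambda})\preceq e^{-3\lambda}\qquad\text{for all } b\in[a,a+Pn].$$

*Proof.* Put $\theta=\sqrt{\lambda/P}\le1$ and $D=5\lambda/\theta$. Apply (1) to the convex function $f(x)=(x-b/n-H-D)^+$. Then $d_t$ is nonincreasing in the rank, while $p_r$ is nondecreasing. By Chebyshev's sum inequality, $\Phi_t$ is a supermartingale. With $B=B_{b-a}$, this gives
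$$\mathbb E[u_b(H+D)\mid\mathcal F_a]\le u_a(H)+\mathbb E(B-\mathbb EB-D)^+\le u_a(H)+\theta^{-1}e^{-4\lambda}.$$
Here we used $z^+\le e^{\theta z}/\theta$ and $\mathbb Ee^{\theta(B-\mathbb EB)}\le e^{P\theta^2}=e^{\lambda}$.

Since $D+1/\theta\le6\sqrt{P\lambda}$, we have $\nu_b(H+6\sqrt{P\lambda})\le\theta u_b(H+D)$. Its expectation on $\mathcal E=\{u_a(H)\le e^{-4\lambda}\}$ is therefore at most $2e^{-4\lambda}\le e^{-3\lambda}/8$. Apply Lemma 4. ∎

**Lemma 6 (one phase).** Suppose that mode $\lambda$ is used on $[a,b)$, that $\nu_t(H)\preceq e^{-\lambda}$ for all $t\in[a,b]$, and that $\Pr[\mathrm{Gap}(a)>M]\le\pi\le\frac14$. Put
$$H(t)=\max\Big\{H,\ M-\frac{t-a}{2n}\Big\}.$$
Then:

1. $u_b(H(b)+20)\preceq e^{-4\lambda}$.
2. With probability at least $1-\pi-n^{-5}$, we have $\mathrm{Gap}(t)\le H(t)+20kg$ for all $t\in[a,b]$.

*Proof.* Let $H_i(t)=H(t)+20(i-1)g$. We show by induction on $i\le k$ that $\nu_t(H_i(t))\preceq e^{-\mu_i}$ for all $t\in[a,b]$. The case $i=1$ follows from the hypothesis. Given the claim for $i$, put $\theta=\mu_i/2\ge4$ and
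$$\Psi_t=\frac1n\sum_v e^{\theta(y_v(t)-H_i(t))}.$$
Let $\mathcal E_t$ be the event that $\mathrm{Gap}(a)\le M$ and $\nu_s(H_i(s))\le e^{-\mu_i}$ for all $s\in[a,t]$. These events decrease in $t$, and $\Pr[\mathcal E_b]\ge1-\pi-n^{-6}$.

In one step, every $y_v-H_i$ falls by at least $1/(2n)$, and the chosen bin then gains $1$. On $\mathcal E_t$, each bin with $y_v(t)\ge H_i(t)$ is chosen with probability at most $3e^{-2\theta}/n$. Choosing any other bin adds at most $e^\theta/n$ to $\Psi$. So on $\mathcal E_t$,
$$\mathbb E[\Psi_{t+1}\mid\mathcal F_t]\le e^{-\theta/(2n)}\Big(1+\frac{3e^{-\theta}}n\Big)\Psi_t+\frac{e^\theta}n\le\Big(1-\frac1{2n}\Big)\Psi_t+\frac{e^\theta}n .$$
As $\Psi_a\le1$ on $\mathcal E_a$, it follows that $\mathbb E[\Psi_t1_{\mathcal E_t}]\le2e^\theta$ for all $t$. Therefore
$$\mathbb E[\nu_t(H_{i+1}(t))1_{\mathcal E_t}]\le2e^{\theta-20g\theta}\le e^{-9\mu_{i+1}}.$$

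For $i<k$, Lemma 4 completes the induction step. For $i=k$ the right side is $n^{-9}$, so
$$\Pr[\mathcal E_t,\ \mathrm{Gap}(t)\ge H(t)+20kg]\le n^{-8}.$$
A union bound over $t$ proves part 2.

For part 1, take $i=1$ and note that $u_b(H(b)+20)\le e^{-20\theta}\Psi_b$. Its expectation on $\mathcal E_b$ is at most $2e^{-19\lambda/2}\le e^{-4\lambda}/8$, so Lemma 4 applies. ∎

### 3.2 The schedule

The schedule has a real parameter $\lambda_0$ and integer parameters $J\ge0$ and $R,\sigma\ge1$. Put
$$\lambda_j=3^j\lambda_0,\qquad g_j=(L/\lambda_j)^{1/k},\qquad T_j=\lceil200kg_j\rceil .$$
A *$j$-phase* consists of $T_jn$ steps in mode $\lambda_j$. Define blocks recursively:

* $W_J$ consists of $R$ consecutive $J$-phases.
* For $j<J$, $W_j$ consists of one $j$-phase followed by $\sigma$ copies of $W_{j+1}$.

Let $P_jn$ be the length of $W_j$. The strategy repeats $W_0$ forever, starting at an arbitrary fixed point of the period.

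**Proposition 7.** Suppose that $8\le\lambda_0\le\ln L$, $g_J\ge2\lambda_J$, $P_0\le L^3$, and
$$\Delta:=7\sum_{j<J}\sqrt{P_j\lambda_j}\le kg_J. \tag{2}$$
Define $\alpha$ by $1/\alpha=\max\{2\sqrt{P_0},\ 48e^{\lambda_0}P_0/T_0\}$. Then every time $m$ in a $J$-phase satisfies
$$\Pr\big[\mathrm{Gap}(m)>2\lambda_0/\alpha+121kg_J\big]\le n^{-3}.$$

We first prove a coarse bound that holds at all times.

**Lemma 8.** In this setting let $Z_t=\frac1n\sum_v\cosh(\alpha y_v(t))-1$. For $s\le t$,
$$\mathbb E[Z_t\mid\mathcal F_s]\le5e^{-3\alpha^2(t-s)/n}Z_s+10 .$$

*Proof.* Let $w_1\ge\dots\ge w_n$ be the values $\sinh(\alpha y_v(t))$. Taylor's theorem, with $\alpha\le\frac12$ and $p_r\le2/n$, gives
$$\mathbb E[Z_{t+1}-Z_t\mid\mathcal F_t]\le\frac\alpha n\sum_r\Big(p_r-\frac1n\Big)w_r+\frac{3\alpha^2}n(Z_t+1).$$
By partial summation, the sum equals $-\sum_{r<n}c_r(w_r-w_{r+1})$, where $c_r=r/n-\sum_{j\le r}p_j$. By (U), the sequence $c_r$ is concave, with $c_0=c_n=0$. So the sum is never positive.

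Now suppose step $t$ is in mode $\lambda_0$, and put $\beta=e^{-\lambda_0}$. Then $c_{q_1n}\ge q_1(1-2q_1)\ge\beta/2$, and concavity gives $c_r\ge\beta r(n-r)/(2n^2)$. Let $Y,Y'$ be independent uniform entries of the vector $\alpha y(t)$. Since $\sum_r r(n-r)(w_r-w_{r+1})=\sum_{r<r'}(w_r-w_{r'})$,
$$\sum_{r<n}c_r(w_r-w_{r+1})\ge\frac\beta4\,\mathbb E|\sinh Y-\sinh Y'|.$$

For $z\ne0$ and any $z'$,
$$|\sinh z-\sinh z'|\ge\frac{\sinh z}{2z}\,|z-z'| .$$
To see this, assume $z>0$ by symmetry. For $z'\ge0$ use convexity, for $-z\le z'<0$ use $|z-z'|\le2z$, and for $z'<-z$ use that $\sinh(x)/x$ increases on $x>0$. As $\mathbb EY'=0$, we obtain
$$\mathbb E|\sinh Y-\sinh Y'|\ge\tfrac12\mathbb E|\sinh Y|\ge Z_t/2.$$

Let $\chi_t$ indicate that step $t$ is in mode $\lambda_0$. We have shown that
$$\mathbb E[Z_{t+1}\mid\mathcal F_t]\le\Big(1+\frac{3\alpha^2-\chi_t\alpha\beta/8}n\Big)Z_t+\frac{3\alpha^2}n .$$
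Over any $P_0n$ consecutive steps, the multipliers have product at most $e^{3\alpha^2P_0-\alpha\beta T_0/8}\le e^{-3\alpha^2P_0}$. Over any $N$ consecutive steps, their product is therefore at most $e^{6\alpha^2P_0-3\alpha^2N/n}\le5e^{-3\alpha^2N/n}$. Iterating and summing the geometric series proves the lemma. ∎

*Proof of Proposition 7.* Extend the schedule periodically to negative times, and set $y(t)=0$ for $t\le0$. All bounds below are trivial at such times. On an interval that straddles $0$, we apply Lemmas 5 and 6 from $a=0$, with $M=0$, which only strengthens their conclusions.

**Initialization.** Put $H_*=2\lambda_0/\alpha$ and $K_*=\lceil6L/\alpha\rceil$. Let $t_1$ be the start of the period that lies $K_*$ periods before the one containing $m$. Let $t_0=\max\{0,t_1-\lceil2nL/\alpha^2\rceil\}$. Since $1/\alpha\le48L^4$, the period containing $m$ ends before $t_0+nL^{10}$.

By Lemma 8, $Z_{t_0}\le n^4$ except with probability $10n^{-4}$. Condition on such a state at $t_0$. Lemma 8 then gives $\mathbb E[Z_t+1]\le12$ for all $t\ge t_1$; if $t_0=0$, use $Z_0=0$. Hence $\mathbb E\nu_t(H)\le24e^{-\alpha H}$. Lemma 4 and Markov's inequality give
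$$\nu_t(H_*)\preceq e^{-\lambda_0}\quad(t_1\le t\le t_0+nL^{10}),\qquad \Pr[\mathrm{Gap}(t_1)>K_*]\le24n^{-5}. \tag{3}$$

**One period.** Let $K\ge0$, and put $h_0=H_*+K$ and $h_{j+1}=h_j+7\sqrt{P_j\lambda_j}$. Suppose that a period starts with gap at most $h_0+T_0/2$, except with probability $o(1)$. We claim that each $j$-phase $[a,b]$ of this period satisfies:

* (a) $\nu_t(h_j)\preceq e^{-\lambda_j}$ for all $t\in[a,b]$.
* (b) $\mathrm{Gap}(a)\le h_0+T_j/2$, where the failure probability grows by at most $n^{-5}$ per phase.

We argue in chronological order. For $j=0$, (a) follows from (3), and (b) holds for the first phase by assumption. Given (a) and (b) for a phase, apply Lemma 6 with $H=h_j$ and $M=h_0+T_j/2$. Then $H(b)=h_j$.

Part 1 gives $u_b(h_j+20)\preceq e^{-4\lambda_j}$. If $j<J$, apply Lemma 5 with $P=P_j$. Since $20\le\sqrt{P_j\lambda_j}$, this proves (a) for every $(j+1)$-phase in the block $W_j$ opened by the current phase. Every $(j+1)$-phase lies in such a block.

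Part 2 gives $\mathrm{Gap}(b)\le h_0+\Delta+20kg_j$. The next phase has some type $j'\le j+1$, so $g_j\le3g_{j'}$. By (2),
$$\mathrm{Gap}(b)\le h_0+61kg_{j'}\le h_0+T_{j'}/2-1. \tag{4}$$
This proves (b) for the next phase, and hence the claim.

**Iteration.** By (3), the period starting at $t_1$ satisfies the hypothesis with $K=K_*$. By (4), applied to the last phase of a period, the next period satisfies it with $K-1$. So the period containing $m$ satisfies it with $K=0$. Part 2 of Lemma 6 now gives
$$\mathrm{Gap}(m)\le H_*+\max\{\Delta,T_J/2\}+20kg_J\le H_*+121kg_J .$$
There are at most $L^{10}$ phases. The total failure probability is at most $10n^{-4}+(24+L^{10})n^{-5}\le n^{-3}$. ∎

### 3.3 Choosing the parameters

**Theorem 1.** Take $J=0$, $R=1$ and $\lambda_0=(\ln L)/(4k)\ge8$. The quantiles are then time-independent, and $P_0=T_0$. We have $g_0\ge L^{1/(2k)}=e^{2\lambda_0}$, so Proposition 7 applies and $\lambda_0\le e^{\lambda_0}\le\sqrt{g_0}$. Its bound is therefore $O(kg_0)$. Finally,
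$$g_0=(4kL/\ln L)^{1/k}\le4(L/\ln L)^{1/k}.$$

**Theorems 2 and 3 for $k\ge2$.** Take $\lambda_0=8$ and $\sigma=2$. Take $R=1$ for Theorem 2 and $R=\lceil26/\varepsilon\rceil$ for Theorem 3. In view of Theorem 1, it suffices to achieve gap $O(k(RL)^{1/(k+1)})$.

Let $A$ be a large absolute constant. Since $g_j^k\lambda_j=L$, the inequality $g_j<AR\lambda_j$ implies $g_j<(ARL)^{1/(k+1)}$. If this holds for $j=0$, the strategy of Theorem 1 suffices, because $(L/\ln L)^{1/k}\le g_0$.

Otherwise let $J$ be the largest index with $g_J\ge AR\lambda_J$. Then $g_J\le2g_{J+1}\le2(ARL)^{1/(k+1)}$. Since $T_i\le2\cdot3^{(J-i)/2}T_J$ and $2\sum_{l\ge1}(\sqrt3/2)^l<13$,
$$P_j=2^{J-j}RT_J+\sum_{i=j}^{J-1}2^{i-j}T_i\le2^{J-j}(R+13)T_J. \tag{5}$$
Thus $P_j\lambda_j=O\big((2/3)^{J-j}kg_J^2/A\big)$. For large $A$ this gives (2), and also $P_0\le kg_J^2\le L^3$. Moreover $P_0/T_0\le14R\,2^J\le g_J$. Proposition 7 therefore gives gap $O(kg_J)$ in the $J$-phases.

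For Theorem 2, choose the starting point so that $m$ lies in a $J$-phase. For Theorem 3, choose it uniformly at random. By (5), a given $m$ then misses the $J$-phases with probability at most $13/R\le\varepsilon/2$. Also $R\le g_J\le L$, so $n^{-3}\le\varepsilon/2$.

**Theorems 2 and 3 for $k=1$.** Take $\lambda_0=8$. For Theorem 2 take $\sigma=R=1$. For Theorem 3 take $\sigma=3$ and $R=\lceil4(\ln L)/\varepsilon\rceil$. Let $J$ be the largest index with $g_J\ge141\sqrt{RL}\,\ln L$. It exists because this threshold is $o(L)$, and it satisfies $J\le\ln L$ and $g_J\ge2\lambda_J$.

In the first case $P_j=\sum_{i=j}^JT_i$. In the second, $P_j\le3^{J-j}(R+2J)T_J$. Since $T_i\le201L/\lambda_i$, in both cases $P_j\lambda_j\le402RL$. This gives (2), together with $P_0=O(RL)$ and $P_0/T_0=O(R)$.

Proposition 7 gives gap $O(\sqrt{RL}\,\ln L)$ in the $J$-phases. Choose the starting point as before. In the second case, a given $m$ misses the $J$-phases with probability at most $2J/R\le\varepsilon/2$. This proves all the upper bounds.

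## 4. Lower bounds

Fix any strategy and a window $[t_0,t_0+nL^4]$. All times in this section lie in the window. For an integer $h$ and an interval $I$ of steps, put
$$N_t(h)=\frac1n|\{v:x_v(t)\ge h\}|,\qquad \rho_i(I)=\frac1n\sum_{t\in I}\rho_i(t).$$

We use two elementary facts. First, the gap is a multiple of $1/n$ and falls by at most $1/n$ per step. Second,
$$\mathrm{Gap}(a)\le s\quad\Longrightarrow\quad N_a(\lfloor a/n\rfloor)\ge\frac1{s+1}. \tag{6}$$
This holds because the $y_v(a)$ sum to zero, and each bin not counted has $y_v(a)\le-1$.

### 4.1 A good event

Let $\eta=n^{-1/3}$. Let $\mathcal G$ be the event that the following hold for all intervals $I=[a,b)$ in the window and all integers $h$ with $|h-t_0/n|\le2L^4$.

* If $b-a\le n$ and $0\le i\le k$, then
$$2N_b(h+1)\ge\rho_i(I)N_a(h)-\rho_{i+1}(I)-\eta. \tag{7}$$
* If $b-a=Tn$, and $1\le D\le T\le L^2$ are integers, then
$$N_b(h+T+D)\ge\frac{e^{-D^2/T}}{4L}N_a(h)-\rho_1(I)-\eta. \tag{8}$$

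We claim that $\Pr[\mathcal G]\ge1-e^{-n^{1/4}}$.

For (7), note that $N_t(h+1)$ rises by $1/n$ when the ball enters a bin of load exactly $h$. Throughout $I$, the fraction of such bins is at least $N_a(h)-N_b(h+1)$. By (L) and $\rho_i(I)\le1$, the conditional expected increments of $N_t(h+1)$ over $I$ sum to at least
$$\rho_i(I)N_a(h)-N_b(h+1)-\rho_{i+1}(I).$$

For (8), use (1) with $f(x)=1[x\ge h+T+D]$. Here $0\le d_t\le1$. Applying (L) with $i=0$ to the sets $\{d_t>z\}$ and integrating over $z\in[0,1]$ gives $\mathbb E[\Phi_{t+1}-\Phi_t\mid\mathcal F_t]\ge-\rho_1(t)/n$. Also $\Phi_b=N_b(h+T+D)$ and $\Phi_a\ge N_a(h)\Pr[B_{Tn}=T+D]$. Using $j!\le e\sqrt j\,(j/e)^j$,
$$\Pr[B_{Tn}=T+D]=(1+o(1))\frac{e^{-T}T^{T+D}}{(T+D)!}\ge(1+o(1))\frac{e^{-D^2/T}}{e\sqrt{2T}}\ge\frac{e^{-D^2/T}}{4L}.$$

So each of (7) and (8) can fail only if a martingale with at most $nL^2$ increments, each bounded by $2/n$, falls by more than $\eta$. By Azuma's inequality this has probability at most $\exp(-n^{1/3}/(8L^2))$. There are polynomially many inequalities, and the claim follows.

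### 4.2 A small gap forces $\rho_1$ to be small

Define
$$\Lambda(s)=L\Big(\frac k{36s}\Big)^k .$$

**Lemma 9.** Assume $\mathcal G$. Let $s$ be an integer with $k\le s\le L$ and $\Lambda(s)\ge2\ln L$. If the gap is at most $s$ on $[a,a+n]$, then $\rho_1([a,a+n))<e^{-\Lambda(s)}$.

*Proof.* Suppose not. Put $h_0=\lfloor a/n\rfloor$ and $w=s+2$. We find a bin of load at least $h_0+w$ by time $a+n$, which contradicts $\mathrm{Gap}(a+n)\le s$.

We proceed in stages. Stage $i$ begins with an interval $I$, a level $h$ and a number $\mu\in[\Lambda(s),L/4]$ such that
$$\rho_i(I)\ge e^{-\mu},\qquad N(h)\ge e^{-\mu}\ \text{ at the start of } I.$$
By (6), stage $1$ can begin with $I=[a,a+n)$, $h=h_0$ and $\mu=\Lambda(s)$.

We have $e^\mu\ge L^2\ge8w$, and a single step contributes at most $1/n\le4e^{-2\mu}$ to $\rho_i$. So $I$ can be cut greedily into consecutive pieces $I_1,\dots,I_w$, each with $\rho_i(I_l)\ge4e^{-2\mu}$.

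Put $z_l=e^{-(2l+1)\mu}$. Examine the pieces in order, maintaining that $N(h+l-1)\ge z_{l-1}$ at the start of $I_l$. There are two cases.

* If $\rho_{i+1}(I_l)\ge z_l$, begin stage $i+1$ with the interval $I_l$, the level $h+l-1$ and the number $(2l+1)\mu$.
* Otherwise, provided $z_l\ge\eta$, inequality (7) gives $2N(h+l)\ge4z_l-z_l-\eta\ge2z_l$ at the end of $I_l$. We have gained one level.

Stop as soon as $w$ levels have been gained in total. No stage runs out of pieces before then. There is no stage $k+1$, because $\rho_{k+1}=0$.

It remains to check that $(2l+1)\mu\le L/4$ at every examination, which also gives $z_l\ge\eta$. Let $w_j$ be the number of levels gained so far in stage $j$, so that $\sum_jw_j\le w\le3s$. In stage $i$ we have $w_i=l-1$, and the AM–GM inequality gives
$$(2l+1)\mu=\Lambda(s)\prod_{j\le i}(2w_j+3)\le\Lambda(s)\Big(3+\frac{2w}k\Big)^k\le\Lambda(s)\Big(\frac{9s}k\Big)^k\le\frac L4 .$$
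So the procedure ends with $N(h_0+w)>0$. ∎

Assume $\mathcal G$, let $s$ be as in Lemma 9, and let $1\le D\le T\le L^2$ be integers. If the gap is at most $s$ on $[a,a+Tn]$, then Lemma 9, inequality (8) and $\eta\le e^{-\Lambda(s)}$ give
$$N_{a+Tn}(h+T+D)\ge\frac{e^{-D^2/T}}{4L}N_a(h)-2L^2e^{-\Lambda(s)}. \tag{9}$$
If in addition $\mathrm{Gap}(a+Tn)\le D-1$, the left side vanishes for $h=\lfloor a/n\rfloor$. By (6), this forces
$$\Lambda(s)\le D^2/T+5\ln L. \tag{10}$$

### 4.3 One scale

For an integer $1\le R\le L$, put
$$Q(R)=k\min\{(RL)^{1/(k+1)},(L/\ln L)^{1/k}\},\qquad s=\lfloor Q(R)/400\rfloor .$$
We have $Q(R)\le L$ and $Q(R)/k\ge L^{1/(2k)}\ge e^{16}$, so $2k\le s\le L/400$. Moreover $\Lambda(s)\ge11^kL\,(k/Q(R))^k$. Using each term of the minimum in turn, we get
$$\Lambda(s)\ge11\max\{\ln L,\ s/R\}>2s/R+5\ln L. \tag{11}$$
This contradicts (10) with $T=2Rs$ and $D=s+1$. Hence:

$(*)$ On $\mathcal G$, every interval $[a,a+2Rsn]$ contains a time at which the gap exceeds $s$.

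**Theorem 1.** Take $R=\lfloor L\rfloor$ in $(*)$, with the window starting at the given interval. Then $2Rs\le L^2$ and $Q(R)\ge\frac k2(L/\ln L)^{1/k}$.

**Theorem 2 for $k\ge2$.** Take a window containing $[m-nL,m]$, and take $R=1$ and $D=T=\lfloor s/2\rfloor$. If $\mathrm{Gap}(m)\le D-1$, then the gap is at most $s$ on $[m-Tn,m]$, and (10) contradicts (11). So $\mathrm{Gap}(m)=\Omega(Q(1))$ on $\mathcal G$. Finally, $L^{1/(k+1)}\ge(\ln L)/(k+1)$ gives
$$\frac{(L/\ln L)^{1/k}}{L^{1/(k+1)}}=\Big(\frac{L^{1/(k+1)}}{\ln L}\Big)^{1/k}\ge(k+1)^{-1/k}\ge\frac12 ,$$
so $Q(1)\ge A_k/2$.

**Theorem 3(a).** For $\varepsilon>1/10$ the lower bound follows from Theorem 2. Otherwise take $t_0=0$ and $R=\lfloor\min\{L,1/(10\varepsilon)\}\rfloor$, so that $Q(R)$ has the order claimed in the theorem.

The gap falls by at most $1/n$ per step. So by $(*)$, on $\mathcal G$ it exceeds $s/2$ at $sn/2$ or more times in $[0,3Rsn)$. By averaging, some $m$ satisfies
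$$\Pr[\mathrm{Gap}(m)>s/2]\ge\frac{\Pr[\mathcal G]}{6R}>\varepsilon .$$

### 4.4 Many scales: one query

Now let $k=1$, so that $\Lambda(s)=L/(36s)$. Fix $\gamma\in(0,1)$, and let $\Sigma$ be the set of powers of two in $[L^{1-\gamma/3},L^{1-\gamma/6}]$. Then $|\Sigma|=\Theta_\gamma(\ln L)$, and $\Lambda(s)\ge L^{\gamma/6}/36$ for $s\in\Sigma$. The next lemma shows that the contributions of different scales add.

**Lemma 10.** Assume $\mathcal G$. Let $1\le R\le L$ be an integer, and let $s_1>\dots>s_\ell$ belong to $\Sigma$. Suppose that for each $j$ the gap is at most $s_j$ on $[m-Rs_jn/2,\,m]$. Then
$$\mathrm{Gap}(m)\ge\ell\,\lfloor\sqrt{RL}/36\rfloor-1 .$$

*Proof.* Put $D=\lfloor\sqrt{RL}/36\rfloor$, $\Lambda_j=\Lambda(s_j)$, $a_j=m-Rs_jn/2$ and $a_{\ell+1}=m$. Let
$$z_j=N_{a_j}\big(\lfloor a_j/n\rfloor+(j-1)D\big).$$
By (6), $z_1\ge e^{-\Lambda_1/4}$.

Suppose that $z_j\ge e^{-\Lambda_j/4}$. The integer $T=(a_{j+1}-a_j)/n$ lies in $[Rs_j/4,Rs_j/2]$. Hence $D\le T\le L^2$ and $D^2/T\le\Lambda_j/8$. By (9),
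$$z_{j+1}\ge\frac{e^{-3\Lambda_j/8}}{4L}-2L^2e^{-\Lambda_j}\ge e^{-\Lambda_j/2}.$$
For $j<\ell$ we have $\Lambda_{j+1}\ge2\Lambda_j$, so the induction continues. Thus $z_{\ell+1}>0$, which proves the lemma. ∎

**Theorem 2 for $k=1$.** Take $\gamma=\frac12$, $R=1$ and a window containing $[m-nL,m]$. If $\mathrm{Gap}(m)>\frac12\min\Sigma$, the bound already holds. Otherwise the gap is at most $s$ on $[m-sn/2,m]$ for every $s\in\Sigma$. On $\mathcal G$, Lemma 10 then gives $\mathrm{Gap}(m)=\Omega(\sqrt L\,\ln L)$.

**Theorem 3(b).** Suppose that $\Pr[\mathrm{Gap}(m)>G]\le\varepsilon$ for all $m$. We may assume $G\le\frac12\min\Sigma$, since the claimed bound is $o(L^{1-\gamma/3})$.

Take $t_0=0$ and $\tau=\lfloor nL^4\rfloor$. By Markov's inequality, with probability at least $\frac13$, at most $\frac32\varepsilon\tau$ times in $[0,\tau)$ have gap above $G$. Fix an outcome in which both this and $\mathcal G$ hold.

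For $s\in\Sigma$, let $\mathcal B_s$ be the set of times in $[0,\tau)$ with gap in $(s/2,s]$. These sets are disjoint, so $\sum_s|\mathcal B_s|\le\frac32\varepsilon\tau$. Put $R=\lfloor|\Sigma|/(15\varepsilon)\rfloor$, which lies in $[1,L]$.

Call a time $m\in[nL^2,\tau)$ a *candidate* if $\mathrm{Gap}(m)\le G$. There are at least $\tau/5$ candidates. Say that $s$ *spoils* a candidate $m$ if the gap exceeds $s$ somewhere in $[m-Rsn/2,m)$.

In that case the gap passes through every multiple of $1/n$ in $(s/2,s]$ on its way down. So the interval contains at least $sn/2$ elements of $\mathcal B_s$. Each time belongs to at most $Rsn/2$ such intervals. Hence $s$ spoils at most $R|\mathcal B_s|$ candidates.

Summing over $s$ and averaging, some candidate $m$ is spoiled by at most $\frac{15}2R\varepsilon\le|\Sigma|/2$ scales. Lemma 10, applied to the remaining scales, gives
$$G\ge\mathrm{Gap}(m)\ge\frac{|\Sigma|}2\Big\lfloor\frac{\sqrt{RL}}{36}\Big\rfloor-1=\Omega_\gamma\big(\sqrt{L/\varepsilon}\,(\ln L)^{3/2}\big).$$
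This completes the proofs of Theorems 1–3. ∎

## References

1. P. Berenbrink, A. Czumaj, A. Steger and B. Vöcking. Balanced allocations: the heavily loaded case. *SIAM J. Comput.* 35 (2006).
2. O. N. Feldheim, O. Gurel-Gurevich and J. Li. Long-term balanced allocation via thinning. arXiv:2110.05009.
3. O. N. Feldheim and J. Li. Load balancing under $d$-thinning. arXiv:1908.10278.
4. D. Los. *Balanced allocations under incomplete information: New settings and techniques.* PhD thesis, University of Cambridge, report UCAM-CL-TR-989, 2023.
5. D. Los and T. Sauerwald. Balanced allocations with incomplete information: the power of two queries. ITCS 2022. arXiv:2107.03916.
6. D. Los and T. Sauerwald. An improved drift theorem for balanced allocations. arXiv:2308.11083.
7. Y. Peres, K. Talwar and U. Wieder. Graphical balanced allocations and the $(1+\beta)$-choice process. *Random Structures & Algorithms* 47 (2015).
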